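\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bb}{\overline{B}}

\begin{document}

\title[Commutative algebras and transfer of rigidity]{Commutative algebras, transfer of rigidity, and vertex operator algebra extensions}
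\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M15, 18M20, 17B69}

\begin{abstract}
Let $A$ be a commutative algebra in an abelian braided monoidal category $\cC$. Creutzig, McRae, Shimizu and Yadav gave criteria for rigidity to pass between $\cC$, the category $\cC_A$ of $A$-modules, and the category $\cC_A^\loc$ of local $A$-modules. We strengthen these criteria in both directions.

First, if $\cC$ is a braided tensor category of moderate growth, not necessarily finite, and $A$ is simple, then $\cC_A$ is rigid. The finitely generated local modules are rigid even when $A$ is only an ind-object.

For the main result, let $\cC$ be a braided r-category with objects of finite length, let the unit of $A$ be injective, and let $\cC_A^\loc$ be rigid. We prove that $\cC$ is rigid if every simple $A$-module is local. No ribbon structure, duality condition on induction, non-degeneracy condition or growth condition is needed. The locality condition can be dropped too if $A$ is simple and lies in a subcategory of moderate growth. Along the way, we extend McRae's recent rigidity theorem from pivotal r-categories to closed braided categories.
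\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A commutative algebra $A$ in a braided monoidal category $\cC$ has a monoidal category $\cC_A$ of modules, and inside it a braided category $\cC_A^\loc$ of local modules. For an extension $V\subseteq A$ of vertex operator algebras (VOAs), $\cC$ consists of $V$-modules and $\cC_A^\loc$ of $A$-modules. Often only one of these categories is known to be rigid. Creutzig, McRae, Shimizu and Yadav \cite{CMSY} showed how to transfer rigidity to the other under various hypotheses. The purpose of this paper is to remove most of those hypotheses.

We work over an arbitrary field $\KK$. By a \emph{tensor category} we mean a $\KK$-linear abelian rigid monoidal category with simple unit whose objects have finite length. As in Etingof and Penneys \cite{EP}, an object $X$ has \emph{moderate growth} if $\dim\End(X^{\otimes n})<n!$ for some $n$, and a category has moderate growth if all its objects do. For locally finite categories over an algebraically closed field, this holds whenever lengths of tensor powers grow at most exponentially.

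\subsection{Rigidity of \texorpdfstring{$\cC_A$}{CA} and \texorpdfstring{$\cC_A^\loc$}{CA-loc} from \texorpdfstring{$\cC$}{C}}

Suppose $\cC$ is a braided tensor category and $A$ is simple. For finite $\cC$, rigidity of $\cC_A$ was obtained in \cite{CMSY} under exactness criteria of Etingof and Ostrik \cite{EO}. Coulembier, Stroi\'nski and Zorman \cite{CSZ} then proved that every simple algebra in a finite tensor category is exact, so these criteria always hold.

Less is known for infinite categories and for algebras in the ind-completion $\Ind(\cC)$. Shimizu and Yadav \cite{SY2} treated simple current algebras in characteristic zero. Coulembier and Sherman \cite{CS} proved that simple commutative ind-algebras are artinian and absolutely flat in the symmetric tensor categories that they call well-fibered. Conjecturally these include all symmetric tensor categories of moderate growth. We prove the following in Theorem \ref{thm:local} and Section \ref{subsec:main}.

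\begin{theorem}\label{thm:up}
Let $\cC$ be a braided tensor category of moderate growth and $A$ a simple commutative algebra in $\Ind(\cC)$.
\begin{enumerate}
\item The finitely generated local $A$-modules form a braided tensor category. In particular, if $\cC$ is symmetric, then every finitely generated $A$-module has finite length and every $A$-module is flat.
\item If $A$ is an object of $\cC$, then $\cC_A$ is a tensor category.
\end{enumerate}
\end{theorem}

Thus the result of \cite{CS} just quoted holds without the well-fibered hypothesis, in every characteristic. The growth condition in (1) cannot be omitted, since \cite{CS} exhibits a simple commutative ind-algebra in a symmetric tensor category that is not absolutely flat.

\subsection{Rigidity of \texorpdfstring{$\cC$}{C} and \texorpdfstring{$\cC_A$}{CA} from \texorpdfstring{$\cC_A^\loc$}{CA-loc}}

A monoidal category is an \emph{r-category} \cite{BD} if each functor $\Hom(-\otimes X,\one)$ is represented by an object $DX$, and $D$ is an anti-equivalence. Write $F:\cC\to\cC_A$ for induction. The main theorem of \cite{CMSY} (Theorem 1.6 there) concerns a locally finite abelian ribbon r-category $\cC$ and a commutative algebra $A$ with injective unit and $\theta_A^2=\id_A$. It deduces rigidity of $\cC$ from three conditions:
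\begin{itemize}
\item[(a)] rigidity of $\cC_A^\loc$, together with locality of all simple $A$-modules;
\item[(b)] for simple $X$, surjectivity of $DX\otimes X\to\one$ and invertibility of all non-zero maps $F(DX)\to F(X)^*$;
\item[(c)] a non-degeneracy condition on the braiding of subobjects of $A$, which fails for instance if $\cC$ is symmetric and $A\neq\one$.
\end{itemize}
The strongest later result is due to McRae \cite{McR}, who presents a ChatGPT-generated argument, prompted by Gui and building on \cite{EP}. It says that in an abelian pivotal braided r-category with simple unit, every object of moderate growth is rigid. This needs no algebra, but it needs a growth bound for each object whose rigidity is in question.

Our main theorem needs no such bound. Call a full monoidal subcategory of an abelian r-category \emph{moderate} if it has moderate growth and is closed under finite direct sums, subquotients and $D$.

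\begin{theorem}\label{thm:main}
Let $\cC$ be an abelian braided r-category whose objects have finite length, and let $A$ be a commutative algebra in $\cC$ with injective unit. Assume that $\cC_A^\loc$ is rigid and that one of the following holds:
\begin{enumerate}
\item[(i)] Every simple $A$-module is local.
\item[(ii)] $A$ is simple and lies in a moderate subcategory of $\cC$.
\end{enumerate}
Then $\cC$ and $\cC_A$ are rigid.
\end{theorem}

Case (i) is the theorem of \cite{CMSY} with (b), (c), the ribbon structure and the condition on $\theta_A$ deleted. Case (ii) deletes the locality condition too, at the cost of a growth condition that involves only the subcategory generated by $A$. The passage from $\cC_A$ to $\cC$ requires no finiteness at all:

\begin{theorem}\label{thm:down}
An abelian braided r-category $\cC$ is rigid if it admits a faithful additive central monoidal functor to an abelian rigid monoidal category. In particular, $\cC$ is rigid if $\cC_A$ is rigid for some commutative algebra $A$ with injective unit.
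\end{theorem}

We also generalize McRae's theorem. Theorem \ref{thm:torsionless} says that in any abelian closed braided category with simple unit, an object of moderate growth is rigid if and only if it embeds canonically in its bidual. Hence pivotality is unnecessary, and a braided Grothendieck-Verdier category of moderate growth with simple unit is rigid exactly when its dualizing object $K$ satisfies $K\otimes K\neq0$.

The proofs rest on three arguments:
\begin{itemize}
\item For Theorem \ref{thm:down}, we consider the radical of the pairing between $F(DX)$ and $F(X)$. Centrality makes these radicals a two-sided tensor ideal. This forces $DY\otimes DX\cong D(X\otimes Y)$ without any need to show that $F$ commutes with duality.
\item For Theorem \ref{thm:up}(1), we take a shortest linear relation among permutation braids on a presentation of a local module. The relation splits the presentation after tensoring with an object that covers $\one$.
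\item For Theorems \ref{thm:up}(2) and \ref{thm:main}(ii), we let $A\otimes A$ act on modules by over- and underbraiding. Its faithful quotient is a simple commutative algebra in the Drinfeld center. We use it to factor the identity of any module, locally, through a local module.
\end{itemize}
The use of permutation braids, and the braid identity \eqref{eq:braid}, come from \cite{EP}. The second argument is a form of Cramer's rule; related arguments for symmetric categories in characteristic zero appear in \cite{OS}. The third is modeled on the existence of integrals in finite-dimensional Hopf algebras \cite{LS}. Descent along a morphism $U\to\one$, as in Lemma \ref{lem:criterion}, is familiar from the theory of abelian envelopes \cite{Co}.

\subsection{What remains open}

One would like Theorem \ref{thm:main} with neither (i) nor (ii). We have not been able to prove or disprove this. We also do not know whether Theorem \ref{thm:up}(2) extends to finitely generated non-local modules over ind-algebras.

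\section{Rigidity of \texorpdfstring{$\cC_A^\loc$}{CA-loc} from rigidity of \texorpdfstring{$\cC$}{C}}

\subsection{Closed monoidal categories}

All categories are $\KK$-linear with bilinear tensor product. We suppress associativity and unit constraints and write $X^n$ for $X^{\otimes n}$. A left dual $X^*$ has structure maps $\ev:X^*\otimes X\to\one$ and $\coev:\one\to X\otimes X^*$, and ${}^*X$ denotes a right dual. In a braided category a left dual is also a right dual.

A monoidal category is \emph{closed} if all functors $-\otimes X$ and $X\otimes-$ have right adjoints. Its tensor product is then right exact. Grothendieck-Verdier categories, and in particular r-categories, are closed \cite{BD}. Let $[X,-]$ be right adjoint to $-\otimes X$, put $X^\vee=[X,\one]$, and let $e_X:X^\vee\otimes X\to\one$ be the counit.

In a closed abelian category, a pairing $p:Y\otimes X\to\one$ has a \emph{radical} in $X$. It is the largest subobject $z:Z\to X$ with $p(\id_Y\otimes z)=0$. We call $X$ \emph{torsionless} if the radical of $e_X$ in $X$ is zero. In an r-category $X^\vee=DX$, and the radical of $p$ in $X$ vanishes exactly when the associated map $Y\to DX$ is an epimorphism. In particular, every object of an r-category is torsionless.

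\begin{lemma}\label{lem:criterion}
Let $M$ be an object of a closed abelian monoidal category with simple unit. Suppose there are an object $L$ with a left dual and morphisms
\[
u:U\to\one,\qquad v:U\to Y\otimes N,\qquad q:N\otimes M\to L,\qquad g:Y\otimes L\to M
\]
such that $u\neq0$ and $g(\id_Y\otimes q)(v\otimes\id_M)=u\otimes\id_M$. Then $M$ has a left dual.
\end{lemma}

\begin{proof}
Put $e=e_M$, and let $h:L^*\otimes N\to M^\vee$ correspond to $\ev_L(\id\otimes q)$. Define
\[
k=(g\otimes h)(\id_Y\otimes\coev_L\otimes\id_N)v:U\to M\otimes M^\vee .
\]
Then
\begin{equation}\label{eq:zigzag}
(\id_M\otimes e)(k\otimes\id_M)=u\otimes\id_M,\qquad
(e\otimes\id_{M^\vee})(\id_{M^\vee}\otimes k)=\id_{M^\vee}\otimes u.
\end{equation}
The first identity is the hypothesis. It implies that the two sides of the second have the same pairing with $M$, so they are equal.

Computing $(\id\otimes e\otimes\id)(k\otimes k)$ with each identity in turn gives $u\otimes k=k\otimes u$. If $j$ is the kernel of $u$, it follows that $kj(\id\otimes u)=uj\otimes k=0$. As $\one$ is simple, $u$ is an epimorphism, and so are $\id\otimes u$ and $u\otimes\id$. Hence $kj=0$, so $k=k'u$ for some $k':\one\to M\otimes M^\vee$. Cancelling $u$ in \eqref{eq:zigzag} shows that $k'$ is a coevaluation.
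\end{proof}

\subsection{Commutative algebras and their modules}\label{subsec:modules}

Let $\cC$ be a closed abelian braided category with braiding $c$, for example the ind-completion of a braided tensor category. Let $A$ be a commutative algebra in $\cC$ with multiplication $\mu$. We regard a right $A$-module $(M,r)$ as a bimodule with left action $rc_{M,A}^{-1}$. It is \emph{local} if $rc_{A,M}=rc_{M,A}^{-1}$. We use the following standard facts; see \cite{Pa}, \cite[\S3]{SY1} and \cite[\S\S2.2, 3.5]{CMSY}.

\begin{enumerate}
\item[(M1)] The category $\cC_A$ is closed abelian monoidal under $\otimes_A$. Its unit is simple exactly when $A$ is a simple algebra. Local modules form a braided monoidal subcategory closed under subquotients.
\item[(M2)] Induction $F(X)=X\otimes A$ is monoidal, with $F(X)\otimes_AM\cong X\otimes M$ and $M\otimes_AF(X)\cong M\otimes X$. The maps $c_{X,M}$ define a half-braiding
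\[
\gamma^{F(X)}_M:F(X)\otimes_AM\to M\otimes_AF(X),
\]
and $\gamma^{F(X)}_{F(Y)}=F(c_{X,Y})$. Thus $F$ is \emph{central}, that is, it lifts to a braided functor to the Drinfeld center.
\item[(M3)] If $Q$ is local, then $c_{N,Q}$ descends to $N\otimes_AQ\to Q\otimes_AN$ for every module $N$. Hence $\gamma^P_Q$ is natural with respect to all $A$-linear maps between induced modules $P$.
\item[(M4)] A left dual of a local module is local.
\end{enumerate}
For (M4), view $\mu$ as a module map $\varepsilon:F(A)\to A$. Locality of $Q$ says that $(\id_Q\otimes_A\varepsilon)\gamma^{F(A)}_Q=\varepsilon\otimes_A\id_Q$. This condition passes to $Q^*$ by naturality of the half-braiding with respect to $\ev_Q$.

Reversing the tensor product of $\cC_A$ gives a category of the same form, built from $\cC$ with its tensor product reversed and a suitable choice of braiding. All our hypotheses are invariant under this change. So to prove that $\cC_A$ is rigid, it suffices to construct left duals.

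\subsection{Relations among permutation braids}

Let $\Br_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$. It acts on $X^n$ through $c_{X,X}$, and $\Br_{n-1}$ acts on the first $n-1$ factors. For $1\le a\le n$ put
\[
t_a=\sigma_{n-1}^{-1}\cdots\sigma_a^{-1}\in\Br_n,
\]
so that $t_n=1$. Define subspaces of the group algebras by
\[
V_0=\KK,\qquad V_n=\bigoplus_{a=1}^nV_{n-1}t_a\subseteq\KK[\Br_n].
\]
The $t_a$ map to coset representatives of $S_{n-1}$ in $S_n$, so the sum is direct and $\dim V_n=n!$. Thus if $X$ has moderate growth, some non-zero element of some $V_n$ acts as zero on $X^n$.

For the rest of this section, $\cC$ is a braided tensor category of moderate growth, $A$ is a commutative algebra in $\Ind(\cC)$, and $\cE=\Ind(\cC)_A$. Inside $\cE$ we write $\otimes$ for $\otimes_A$ and $\one$ for $A$. A module is \emph{free} if it is $F(X)$ with $X\in\cC$, and \emph{finitely generated} if it is a quotient of a free module. Free modules are rigid. Each finitely generated module $Q$ has a presentation
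\begin{equation}\label{eq:presentation}
P\xrightarrow{\,f\,}R\xrightarrow{\,\pi\,}Q\to0,\qquad R=F(X),\quad X\in\cC,\quad P=F(\ker\pi).
\end{equation}
If $A$ lies in $\cC$, then $P$ is free too.

\begin{lemma}\label{lem:key}
Given \eqref{eq:presentation}, let $x=\sum_ax_at_a\in V_n$ satisfy $xf^{\otimes n}=0$. Fix $i$ and put $\zeta=x_if^{\otimes(n-1)}$. For $N\in\cE$, define $\eta_N:P^{i-1}\otimes N\otimes P^{n-i}\to R^{n-1}\otimes N$ by
\[
\eta_N=(x_i\otimes\id_N)\big(\id_{R^{i-1}}\otimes(\gamma_N^{R^{n-i}})^{-1}\big)\big(f^{\otimes(i-1)}\otimes\id_N\otimes f^{\otimes(n-i)}\big).
\]
This is natural in $N$, and $\eta_\one=\zeta$.
\begin{enumerate}
\item There is a morphism $s:P^{i-1}\otimes Q\otimes P^{n-i}\to R^n$ with $(\id\otimes\pi)s=\eta_Q$.
\item If $Q$ is local, there are morphisms $u:U\to\one$ and $h:U\otimes Q\to R$ with $\pi h=u\otimes\id_Q$, and $u\ne0$ if $\zeta\ne0$.
\end{enumerate}
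If $x$ acts as zero on $X^n$, then $s$ and $h$ can be taken to be zero.
\end{lemma}

\begin{proof}
(1) Consider $x\big(f^{\otimes(i-1)}\otimes\id_R\otimes f^{\otimes(n-i)}\big)$. It vanishes when $f$ is inserted in position $i$, so by right exactness it descends to a morphism $s$ with the stated domain.

The braid $t_a$ acts on $R^n$ as $\id_{R^{a-1}}\otimes(\gamma_R^{R^{n-a}})^{-1}$. By naturality of the half-braiding,
\[
(\id_{R^{n-1}}\otimes\pi)\,x_at_a=(x_a\otimes\id_Q)\big(\id_{R^{a-1}}\otimes(\gamma_Q^{R^{n-a}})^{-1}\big)(\id_{R^{a-1}}\otimes\pi\otimes\id_{R^{n-a}}).
\]
Since $\pi f=0$, the terms with $a\neq i$ contribute nothing to $(\id\otimes\pi)s$. The term with $a=i$ gives $\eta_Q$.

(2) By (M3), $\eta_Q\big(\id\otimes\gamma_Q^{P^{n-i}}\big)=\zeta\otimes\id_Q$. So $s'=s\big(\id\otimes\gamma_Q^{P^{n-i}}\big)$ is a morphism $P^{n-1}\otimes Q\to R^{n-1}\otimes R$ with $(\id\otimes\pi)s'=\zeta\otimes\id_Q$. Now take
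\[
U=(R^{n-1})^*\otimes P^{n-1},\qquad u=\ev(\id\otimes\zeta),\qquad h=(\ev\otimes\id_R)(\id\otimes s').
\]
The last assertion is clear from the construction.
\end{proof}

\begin{proposition}\label{prop:duals}
Assume that $A$ is simple.
\begin{enumerate}
\item Every finitely generated local module has a left dual in $\cE$.
\item If $A\in\cC$, then every non-zero $H\in\cC_A$ has a non-zero morphism to a free module.
\end{enumerate}
\end{proposition}

\begin{proof}
Given \eqref{eq:presentation}, take $n$ minimal such that some non-zero $x\in V_n$ satisfies $xf^{\otimes n}=0$. Such an $n$ exists because $X$ has moderate growth, and $n\geq1$. Choose $i$ with $x_i\neq0$. By minimality, $\zeta\ne0$.

(1) If $Q$ is local, Lemma \ref{lem:key}(2) gives $\pi h=u\otimes\id_Q$ with $u\neq0$. Apply Lemma \ref{lem:criterion} with $Y=\one$, $N=U$, $L=R$, $q=h$ and $g=\pi$.

(2) Take $Q=H\otimes F(H)^*$, and let $z:\one\to Q$ be the mate of the action map $F(H)\to H$. It is non-zero, hence injective. Since $R^{n-1}$ is rigid, $\id_{R^{n-1}}\otimes z$ is injective too. Therefore
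\[
(\id\otimes\pi)\,s\,(\id\otimes z\otimes\id)=\eta_Q(\id\otimes z\otimes\id)=(\id\otimes z)\zeta\neq0,
\]
and so $s\neq0$. All tensor factors in the domain of $s$ other than $H$ are free. Moving them to the codomain by duality gives a non-zero morphism from $H$ to a free module.
\end{proof}

The same lemma gives a substitute for Nakayama's lemma.

\begin{proposition}\label{prop:domain}
Suppose that $A\in\cC$ is non-zero and that the product of any two non-zero ideals of $A$ is non-zero. Then $A$ is simple.
\end{proposition}

\begin{proof}
Otherwise $A$ has a non-zero maximal ideal $\fm$. Let $\fa$ be a minimal non-zero ideal. Then $\fa\fm=\fa$, and $\fa$ is local because it is a submodule of $A$. Choose a presentation \eqref{eq:presentation} of $Q=\fa$.

This time take $n$ minimal such that some non-zero $x\in V_n$ acts as zero on $X^n$. Choose $i$ with $x_i\ne0$, so that $x_i$ acts non-trivially on $X^{n-1}$. Base change to $A/\fm$ is right exact and monoidal, and it kills $Q$. It therefore turns $f$, and hence $f^{\otimes(n-1)}$, into an epimorphism. It turns $x_i$ into the endomorphism $x_i\otimes\id_{A/\fm}$ of an object of $\cC$. This is non-zero, because $\one\to A/\fm$ is injective and the tensor product of $\cC$ is exact. Hence $\zeta\neq0$.

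Lemma \ref{lem:key}(2) now gives $u\neq0$ with $u\otimes\id_{\fa}=0$. So the non-zero ideal $\mathrm{Im}\,u$ annihilates $\fa$, a contradiction.
\end{proof}

\subsection{Main result on rigidity of \texorpdfstring{$\cC_A^\loc$}{CA-loc}}

\begin{theorem}\label{thm:local}
If $A$ is simple, then the finitely generated local $A$-modules form a braided tensor category, closed under subquotients in $\cE$.
\end{theorem}

\begin{proof}
These modules are closed under finite direct sums, tensor products and quotients. By Proposition \ref{prop:duals}(1) and (M4), each such module $Q$ has a local left dual $Q^*$. We have
\[
\Hom_\cE(Q,N)\cong\Hom_\cE(\one,N\otimes Q^*),\qquad\Hom_\cE(Q^*,N)\cong\Hom_\cE(\one,Q\otimes N).
\]
Both $\Hom_\cE(\one,-)$ and $\otimes$ preserve filtered colimits, so $Q$ and $Q^*$ are compact. Every module is the directed union of its finitely generated submodules. Hence $Q^*$ is finitely generated.

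Let $M\subseteq Q$ be a submodule, with finitely generated submodules $M_\alpha$. The module $Q/M=\varinjlim Q/M_\alpha$ is finitely generated and local, hence compact. So its identity factors through a map $Q/M\to Q/M_\alpha$. By compactness of $Q$, after enlarging $\alpha$ the composite $Q\to Q/M\to Q/M_\alpha$ is the canonical projection. Thus $M=M_\alpha$.

It follows that the finitely generated local modules form a noetherian abelian rigid braided category with simple unit. Duality is an anti-equivalence, so this category is also artinian.
\end{proof}

If $\cC$ is symmetric, every module is local. Every module is then a directed union of rigid modules, and so is flat. This proves Theorem \ref{thm:up}(1).

\section{Rigidity of \texorpdfstring{$\cC$}{C} and \texorpdfstring{$\cC_A$}{CA} from rigidity of \texorpdfstring{$\cC_A^\loc$}{CA-loc}}

\subsection{Central functors out of r-categories}

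We begin by recalling \cite[Proposition 3.19]{CMSY}, with its short proof.

\begin{lemma}\label{lem:faithful}
If $A$ is a commutative algebra with injective unit $\iota$ in an abelian braided r-category, then induction is faithful.
\end{lemma}

\begin{proof}
Let $f:X\to Y$ satisfy $f\otimes\id_A=0$. Then $e_Y(\id\otimes f)\otimes\id_A=0$. Composing with $\id\otimes\iota$ gives $\iota\,e_Y(\id\otimes f)=0$. Since $\iota$ is injective and $Y$ is torsionless, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:down}]
Let $F:\cC\to\cE$ be a faithful additive central monoidal functor, with $\cE$ abelian and rigid. The tensor product of $\cE$ is biexact. For $X\in\cC$, let
\[
\nu_X:F(X)\to{}^*F(DX)
\]
be the mate of $F(e_X)$, and let $N_X=\ker\nu_X$. Every pairing $g:W\otimes X\to\one$ factors through $e_X$. So $N_X$ is the largest subobject $N\subseteq F(X)$ such that $F(g)$ vanishes on $F(W)\otimes N$ for all $W$ and $g$.

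This description has two consequences. First, $F(f)$ maps $N_X$ into $N_{X'}$ for every $f:X\to X'$. Second,
\begin{equation}\label{eq:ideal1}
F(X)\otimes N_Y\subseteq N_{X\otimes Y},
\end{equation}
because a pairing of $W$ with $X\otimes Y$ is also a pairing of $W\otimes X$ with $Y$.

By centrality, $F(c_{Y,X})$ is the value at $F(X)$ of a natural isomorphism $F(Y)\otimes-\to-\otimes F(Y)$. It therefore maps $F(Y)\otimes N_X$ onto $N_X\otimes F(Y)$. It also maps $N_{Y\otimes X}$ into $N_{X\otimes Y}$. So \eqref{eq:ideal1}, with $X$ and $Y$ exchanged, gives
\begin{equation}\label{eq:ideal2}
N_X\otimes F(Y)\subseteq N_{X\otimes Y}.
\end{equation}

Now consider the pairing
\[
\psi=e_Y(\id\otimes e_X\otimes\id):(DY\otimes DX)\otimes(X\otimes Y)\to\one
\]
and the associated morphism $\Phi_{X,Y}:DY\otimes DX\to D(X\otimes Y)$. The mate of $F(\psi)$ is $\nu_X\otimes\nu_Y$. By biexactness its kernel is
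\[
N_X\otimes F(Y)+F(X)\otimes N_Y,
\]
which lies in $N_{X\otimes Y}$ by \eqref{eq:ideal1} and \eqref{eq:ideal2}.

Suppose $z:Z\to X\otimes Y$ satisfies $\psi(\id\otimes z)=0$. Then $F(z)$ factors through $N_{X\otimes Y}$, so $F\big(e_{X\otimes Y}(\id\otimes z)\big)=0$. Since $F$ is faithful and $X\otimes Y$ is torsionless, $z=0$. Thus $\psi$ has zero radical in $X\otimes Y$, and $\Phi_{X,Y}$ is an epimorphism.

The hypotheses are unchanged when the tensor products of $\cC$ and $\cE$ are reversed, which replaces $D$ by $D^{-1}$. The same argument then shows that $\psi$ has zero radical in $DY\otimes DX$, so $\Phi_{X,Y}$ is a monomorphism. As $\cC$ is abelian, $\Phi_{X,Y}$ is an isomorphism.

Rigidity follows as in \cite{BD}. Write $X=DX'$. Then $\Phi_{X,X'}$ gives a bijection
\[
\Hom(\one,X\otimes DX)\cong\Hom(X\otimes X',\one)\cong\End(X),
\]
which sends $k$ to $(\id_X\otimes e_X)(k\otimes\id_X)$. The preimage of $\id_X$ satisfies one zigzag identity, and the other follows from the universal property of $e_X$.

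The last assertion of the theorem follows from Lemma \ref{lem:faithful} and (M2).
\end{proof}

\subsection{Torsionless objects of moderate growth}

The next theorem contains \cite[Theorem 1.1]{McR}, since all objects of an r-category are torsionless.

\begin{theorem}\label{thm:torsionless}
Let $X$ be an object of an abelian closed braided monoidal category with simple unit. Suppose that for some $n$,
\[
\dim\End(X^n)<n!\qquad\text{or}\qquad\dim\Hom\big((X^\vee)^n\otimes X^n,\one\big)<n!.
\]
Then $X$ is rigid if and only if it is torsionless. If moreover $X$ is simple, then it is rigid if and only if there is a non-zero morphism $Y\otimes X\to\one$ for some $Y$.
\end{theorem}

\begin{proof}
Rigid objects are torsionless, and a simple object $X$ is torsionless exactly when $e_X\neq0$. So assume that $X$ is torsionless, and put $Y=X^\vee$ and $e=e_X$. Define $e_n:Y^n\otimes X^n\to\one$ by $e_0=\id_\one$ and $e_n=e(\id_Y\otimes e_{n-1}\otimes\id_X)$.

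Under either hypothesis there is a minimal $n$ such that $e_n(\id\otimes x)=0$ for some non-zero $x=\sum_ax_at_a\in V_n$. Let $i$ be maximal with $x_i\ne0$. By minimality of $n$, the morphism
\[
u=e_{n-1}(\id\otimes x_i):U=Y^{n-1}\otimes X^{n-1}\to\one
\]
is non-zero. Composing the relation with $t_i^{-1}$ gives
\begin{equation}\label{eq:relation}
e(\id_Y\otimes u\otimes\id_X)=-\sum_{a<i}e_n(\id\otimes x_at_at_i^{-1}).
\end{equation}

Fix $a<i$. The braid relations give $t_a\sigma_j=\sigma_{j-1}t_a$ for $a<j<n$. Hence
\begin{equation}\label{eq:braid}
t_at_i^{-1}=\sigma_{i-1}\cdots\sigma_{n-2}\,t_a=\beta\,\sigma_{n-1}^{-1}\,\beta'\qquad\text{with }\beta,\beta'\in\Br_{n-1}.
\end{equation}
Write $U=W\otimes X$, where $W=Y^{n-1}\otimes X^{n-2}$, and put $g=e_{n-1}(\id\otimes x_a\beta):W\otimes X\to\one$. By the universal property of $Y$, we have $g=e(h\otimes\id_X)$ for some $h:W\to Y$. Naturality of the braiding gives
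\[
(g\otimes\id_X)(\id_W\otimes c_{X,X}^{-1})=(\id_X\otimes g)(c_{W,X}\otimes\id_X).
\]
So the $a$th summand in \eqref{eq:relation} equals $(e\otimes e)(\id_Y\otimes k_a\otimes\id_X)$, where
\[
k_a=(\id_X\otimes h)\,c_{W,X}\,(\id_{Y^{n-1}}\otimes\beta'):U\to X\otimes Y.
\]

Put $k=-\sum_{a<i}k_a$. Then \eqref{eq:relation} says that $u\otimes\id_X$ and $(\id_X\otimes e)(k\otimes\id_X)$ have the same pairing with $Y$. They are equal because $X$ is torsionless. Now apply Lemma \ref{lem:criterion} with $L=\one$, $v=k$ and $q=e$.
\end{proof}

\begin{corollary}
An abelian braided Grothendieck-Verdier category of moderate growth, with simple unit and dualizing object $K$, is rigid if and only if $K\otimes K\ne0$.
\end{corollary}

\begin{proof}
Here $D=[-,K]$ is an anti-equivalence with $D\one\cong K$ and $DK\cong\one$ \cite{BD}. So $K$ is simple and $K^\vee\cong D(K\otimes K)$. By Theorem \ref{thm:torsionless}, $K$ is rigid exactly when $K\otimes K\neq0$. In that case $K\otimes K^*\cong DK\cong\one$, so $K$ is invertible and $X^\vee\cong K^*\otimes DX$. The category is then an r-category, and Theorem \ref{thm:torsionless} applies to every object.
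\end{proof}

\begin{remark}
The condition is not automatic. Take pairs $(X_0,X_1)$ of finite-dimensional vector spaces, with tensor product $(X_0\otimes Y_0,\;X_0\otimes Y_1\oplus X_1\otimes Y_0)$. This is a symmetric Grothendieck-Verdier category with simple unit and dualizing object $K=(0,\KK)$, and $K\otimes K=0$.
\end{remark}

\subsection{From local modules to all modules}

The first way to pass from local modules to all modules is by induction on length. The following lemma is known; compare \cite[Lemma 4.2]{EP}, \cite[Theorem 3.13]{CMSY} and \cite[Appendix A]{SY2}.

\begin{lemma}\label{lem:simples}
In a closed abelian monoidal category whose objects have finite length, if all simple objects have left duals, then all objects do.
\end{lemma}

\begin{proof}
Fix $X$ and consider the natural map $Y\otimes X^\vee\to[X,Y]$. It is invertible if $Y$ has a left dual, since both sides then represent $\Hom(Y^*\otimes-\otimes X,\one)$. Its source is right exact in $Y$ and its target is left exact. By the snake lemma and induction on length, it is invertible for all $Y$. For $Y=X$, the preimage of the unit $\one\to[X,X]$ is a coevaluation.
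\end{proof}

The second way makes no assumption on simple modules.

\begin{proposition}\label{prop:all}
Let $\cC$ be an abelian braided r-category with simple unit whose objects have finite length. Let $A$ be a simple commutative algebra lying in a moderate subcategory $\cC_0$. If $\cC_A^\loc$ is rigid, then so is $\cC_A$.
\end{proposition}

\begin{proof}
In this proof $\otimes$ is the tensor product of $\cC$.

\smallskip\noindent\emph{Step 1: an auxiliary tensor category.}
By Theorem \ref{thm:torsionless}, each $X\in\cC_0$ has left dual $DX$. So $\cC_0$ is a braided tensor category.

If $j$ is a monomorphism in $\cC_0$, then $j^*=Dj$ is an epimorphism. For $X,Z\in\cC$, the map $\Hom(Z,j\otimes\id_X)$ is identified with $\Hom(j^*\otimes\id_Z,X)$, which is injective. Thus tensoring with any object of $\cC$ is exact on $\cC_0$.

Let $\cZ_0$ be the full subcategory of the Drinfeld center $\cZ(\cC)$ consisting of objects whose underlying object lies in $\cC_0$. By the exactness just proved, kernels and cokernels inherit half-braidings, and so do duals. Hence $\cZ_0$ is a braided tensor category. It has moderate growth, since its morphism spaces are subspaces of those of $\cC_0$.

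\smallskip\noindent\emph{Step 2: two actions of $A\otimes A$.}
Let $A_+=(A,c_{A,-})$ and $A_-=(A,c_{-,A}^{-1})$. These are commutative algebras in $\cZ_0$ with trivial mutual double braiding. So $B=A_+\otimes A_-$ is a commutative algebra in $\cZ_0$. Write $\gamma_X:B\otimes X\to X\otimes B$ for its half-braiding. Since $A$ is commutative, $\mu:B\to A$ is a surjective algebra homomorphism in $\cC$.

For a right $A$-module $(M,r)$ and a left $A$-module $(N,l)$, define
\[
\lambda_M=r(\id\otimes\mu)\gamma_M:B\otimes M\to M,\qquad
\rho_N=l(\mu\otimes\id)\gamma_N^{-1}:N\otimes B\to N.
\]
Because $B$ is commutative in $\cZ(\cC)$, these are a left and a right action of $B$, and $\lambda_M$ commutes with $r$. The restrictions of $\lambda_M$ to $A_+$ and $A_-$ are $rc_{A,M}$ and $rc_{M,A}^{-1}$. They agree exactly when $M$ is local.

Let $q:N\otimes M\to L=N\otimes_BM$ be the coequalizer of $\rho_N\otimes\id$ and $\id\otimes\lambda_M$. Then $L$ is a right $A$-module, and
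\begin{align*}
\lambda_L(\id_B\otimes q)&=q(\id_N\otimes\lambda_M)(\gamma_N\otimes\id_M)\\
&=q(\rho_N\gamma_N\otimes\id_M)=q\big(l(\mu\otimes\id_N)\otimes\id_M\big).
\end{align*}
The right side has the same restriction to $A_+$ and to $A_-$. So $N\otimes_BM$ is local for all $N$ and $M$.

\smallskip\noindent\emph{Step 3: the faithful quotient of $B$ is central.}
The annihilator $J_N\subseteq B$ of $\rho_N$ is the radical of the pairing
\[
e_N(\id\otimes\rho_N):(DN\otimes N)\otimes B\to\one.
\]
It is a two-sided ideal, and $J_{N\oplus N'}=J_N\cap J_{N'}$. As $B$ has finite length, we can fix a left $A$-module $N$ such that $J=J_N$ is contained in every $J_{N'}$. Put $\Bb=B/J\in\cC_0$ and $H=D\Bb=\Bb{}^*$. Give $H$ the right $\Bb$-action dual to left multiplication. The pairing above induces a morphism
\[
\vartheta:DN\otimes N\to H.
\]
It is right $\Bb$-linear for the action on $N$. It is an epimorphism, because the induced pairing has zero radical in $\Bb$.

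For $X\in\cC$, let $\kappa$ be the composite
\[
X\otimes J\to X\otimes B\xrightarrow{\gamma_X^{-1}}B\otimes X\to\Bb\otimes X.
\]
The ideal $J$ annihilates the left $A$-module $N\otimes X$, for which
\[
\rho_{N\otimes X}=(\rho_N\otimes\id_X)(\id_N\otimes\gamma_X^{-1}).
\]
Therefore $(e_{\Bb}\otimes\id_X)(\vartheta\otimes\kappa)=0$. Since $\vartheta$ is an epimorphism and $e_{\Bb}$ is the evaluation of a left dual, $\kappa=0$.

So $\gamma_X^{-1}$ descends to an epimorphism $X\otimes\Bb\to\Bb\otimes X$. The braiding shows that source and target have the same length, so this is an isomorphism. Thus $\Bb$ inherits a half-braiding and is a commutative algebra in $\cZ_0$.

Since $J$ annihilates the module $A$, we have $\mu(J)=0$, and $\mu$ induces $\bar\mu:\Bb\to A$. It follows that every $\lambda_M$ factors through an action $\bar\lambda_M$ of $\Bb$.

\smallskip\noindent\emph{Step 4: $\Bb$ is simple in $\cZ_0$.}
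Let $\fa$ be an ideal of $\Bb$ in $\cZ_0$. If $\bar\mu(\fa)=0$, then $\fa$ annihilates $N$, by the formula for $\rho_N$ and because $\fa$ is stable under the half-braiding. In that case $\fa=0$. Otherwise $\bar\mu(\fa)=A$, since $A$ is simple. So a product of two non-zero ideals maps onto $A$ and is non-zero. By Proposition \ref{prop:domain}, applied in $\cZ_0$, the algebra $\Bb$ is simple.

\smallskip\noindent\emph{Step 5: construction of duals.}
With its dual half-braiding, $H$ is a non-zero right $\Bb$-module in $\cZ_0$. Proposition \ref{prop:duals}(2) gives a non-zero $\Bb$-linear map $H\to Z\otimes\Bb$ in $\cZ_0$. Its mate $Z^*\otimes H\to\Bb$ is an epimorphism by Step 4. Composing with $\id\otimes\vartheta$ and putting $Y=Z^*\otimes DN$, we obtain a right $\Bb$-linear epimorphism
\[
\tau:Y\otimes N\to\Bb.
\]
Pulling $\tau$ back along the unit $\iota_{\Bb}:\one\to\Bb$ gives an epimorphism $u:U\to\one$ and a morphism $v:U\to Y\otimes N$ with $\tau v=\iota_{\Bb}u$.

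Let $M$ be any right $A$-module, and let $q:N\otimes M\to L=N\otimes_BM$ be as in Step 2. The morphism $\bar\lambda_M(\tau\otimes\id_M):Y\otimes N\otimes M\to M$ is right $A$-linear and $B$-balanced. It therefore equals $g(\id_Y\otimes q)$ for a right $A$-linear map $g:Y\otimes L\to M$, and
\[
g(\id_Y\otimes q)(v\otimes\id_M)=u\otimes\id_M.
\]
By (M2), this is the identity required by Lemma \ref{lem:criterion} in $\cC_A$, for the morphisms
\[
F(u),\qquad F(v),\qquad q:F(N)\otimes_AM\to L,\qquad g:F(Y)\otimes_AL\to M.
\]
The morphism $F(u)$ is an epimorphism onto the simple unit of $\cC_A$. The module $L$ is local, so it has a left dual. Hence $M$ has a left dual. Right duals exist by the symmetry noted in Section \ref{subsec:modules}.
\end{proof}

\subsection{Main results on rigidity of \texorpdfstring{$\cC$}{C} and \texorpdfstring{$\cC_A$}{CA}}\label{subsec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
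By Theorem \ref{thm:down}, it is enough to show that $\cC_A$ is rigid. This category is closed abelian monoidal, and its objects have finite length.

In case (i), all its simple objects are rigid. Lemma \ref{lem:simples}, applied to $\cC_A$ and to its reverse, shows that $\cC_A$ is rigid.

In case (ii), we first check that $\one$ is simple. If $J\subseteq\one$ is non-zero, then $F(J)\to A$ is non-zero by Lemma \ref{lem:faithful}, and so it is an epimorphism. Thus $F(\one/J)=0$, and faithfulness gives $J=\one$. Now Proposition \ref{prop:all} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}(2)]
The category $\cC$ is an r-category and a moderate subcategory of itself. By Theorem \ref{thm:local}, $\cC_A^\loc$ is rigid. So $\cC_A$ is rigid by Proposition \ref{prop:all}. Its unit is simple and its objects have finite length.
\end{proof}

\section{Consequences for vertex operator algebra extensions}

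Let $\KK=\mathbb{C}$, and let $V$ be a simple self-contragredient $\mathbb{Z}$-graded VOA. An abelian vertex tensor category $\cC$ of $V$-modules that is closed under contragredients is a braided r-category \cite{ALSW}. A VOA extension $V\subseteq A$ in $\cC$ is a commutative algebra with injective unit, and $\cC_A^\loc$ is the braided monoidal category of $A$-modules lying in $\cC$ \cite{HKL,CKM}.

Write $\cC_V^1$ for the category of $C_1$-cofinite grading-restricted generalized $V$-modules, and suppose that it is closed under contragredients. McRae \cite[\S1.2]{McR} shows that $\cC_V^1$ is then a braided tensor category, and that
\[
\dim\Hom\big((W')^{\boxtimes n}\boxtimes W^{\boxtimes n},V\big)
\]
grows at most exponentially for each $W\in\cC_V^1$. By rigidity this number is $\dim\End(W^{\boxtimes n})$, so $\cC_V^1$ has moderate growth. The correspondence between extensions and commutative algebras also holds in $\Ind(\cC_V^1)$ \cite{CMY}. So Theorem \ref{thm:up} gives:

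\begin{corollary}
Assume that $\cC_V^1$ is closed under contragredients, and let $V\subseteq A$ be a simple VOA extension in $\Ind(\cC_V^1)$. Then the $A$-modules in $\Ind(\cC_V^1)$ that are generated by a $C_1$-cofinite $V$-submodule form a braided tensor category. If $A$ is itself $C_1$-cofinite as a $V$-module, then the category $(\cC_V^1)_A$, which includes the non-local $A$-modules, is a tensor category as well.
\end{corollary}

Here $A$ need not be self-contragredient, so the theorem of \cite{McR} does not apply to $A$ directly. Nor need $A$ be a simple current extension, as in \cite{SY2}, or have finite length over $V$.

In the other direction, Theorem \ref{thm:main} applies to categories larger than $\cC_V^1$, for which the estimate above is not available.

\begin{corollary}
Let $\cC$ be an abelian vertex tensor category of finite-length $V$-modules that is closed under contragredients. Let $V\subseteq A$ be a VOA extension in $\cC$ such that the category of $A$-modules in $\cC$ is rigid. Then $\cC$ is rigid in each of the following cases:
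\begin{enumerate}
\item Every simple object of $\cC_A$ is local.
\item $A$ is simple and $C_1$-cofinite as a $V$-module, and $\cC_V^1$ is a braided monoidal subcategory of $\cC$ closed under contragredients.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (2), $\cC_V^1$ is closed under quotients and contragredients, hence under subquotients. It is therefore a moderate subcategory of $\cC$. Both cases now follow from Theorem \ref{thm:main}.
\end{proof}

\end{document}
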